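\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\eps}{\varepsilon}

\title[Random covers and shrinking windows]{Smooth linear statistics of random covers in windows shrinking with the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_n$ be a uniformly random $n$-cover of a compact hyperbolic surface. Naud proved that the variance of a smooth count of twisted Laplace eigenvalues, in a window of width $1/L$, tends to its GOE or GUE value when first $n$ and then $L$ tend to infinity. We determine how fast $L$ may grow with $n$ in this theorem. There is a sharp threshold at a constant multiple of $\log n$, beyond which rare small eigenvalues make the variance unbounded. Once the small eigenvalues are cut off, the random matrix law persists up to $L=n^{1/7-\eps}$, for every base surface and every unitary twist. We also obtain a Weyl law with remainder $n^{2/3+\eps}$.
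\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

According to a conjecture of Berry \cite{Berry}, the number of energy levels of a chaotic system in a short window should fluctuate as it does for a large random matrix. The relevant ensemble is the GOE if the system is time reversible, and the GUE if it is not. For hyperbolic surfaces, averaged forms of this prediction were proved by Rudnick \cite{Rudnick} in the Weil--Petersson model and by Naud \cite{Naud} for random covers. In both results the volume goes to infinity before the window shrinks, so the window is never compared with the mean level spacing. Here we let the two parameters move together.

Let $X=\Gamma\backslash\mathbb H$ be a compact connected oriented hyperbolic surface of genus $g$. A uniformly random homomorphism $\phi_n:\Gamma\to\mathcal S_n$ defines a random cover $X_n\to X$ of degree $n$. We fix a finite dimensional unitary representation $\rho$ of $\Gamma$, and write $\lambda_{j,n}$ for the eigenvalues of the Laplacian on $X_n$ twisted by $\rho$. This list contains the spectrum for $n=1$, with multiplicity. The remaining eigenvalues are called {\it new}.

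Let $\psi\neq0$ be a real even Schwartz function, with $\widehat\psi(t)=\frac1{2\pi}\int\psi(x)e^{-ixt}dx$. Fix $\alpha>0$, and for $L\geq1$ put
$$h_L(\lambda)=\psi(L(r-\alpha))+\psi(L(r+\alpha)),\qquad \lambda=\tfrac14+r^2 .$$
If $\widehat\psi$ has compact support, this makes sense for all $\lambda\geq0$, and we set
$$N_n(L)=\sum_j h_L(\lambda_{j,n}),\qquad \V_n(L)=\operatorname{Var}N_n(L).$$
The random matrix prediction for the variance is
$$\Sigma^2_\rho(\psi)=\frac{m_\rho}2\int_\R|x|\,\widehat\psi(x)^2dx,\qquad m_\rho=\dim\operatorname{End}_\Gamma(\rho\oplus\overline\rho).$$
For irreducible $\rho$, we have $m_\rho=4$ when $\Tr\rho$ is real and $m_\rho=2$ otherwise. These give $\Sigma^2_{\rm GOE}(\psi)$ and $\Sigma^2_{\rm GUE}(\psi)$ respectively. The main theorem of \cite{Naud} says that $\lim_{L\to\infty}\lim_{n\to\infty}\V_n(L)=\Sigma^2_\rho(\psi)$ when $\rho$ is an abelian character.

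The joint limit turns out to be governed by the bottom of the spectrum. For $s>0$, let $p_n(s)$ be the probability that there is a new eigenvalue smaller than $\frac14-s^2$. Define
$$c_*=c_*(X,\rho)=\sup\left\{c>0\ :\ p_n(s)=O_s(n^{-2cs})\text{ for every }s>0\right\}.$$
This constant depends neither on $\psi$ nor on $\alpha$.

\begin{thm}\label{main1}
Assume that $\widehat\psi$ has compact support, and let $A=\max\operatorname{supp}\widehat\psi$.
\begin{enumerate}
\item If $c<c_*$, then $\V_n(L)\to\Sigma^2_\rho(\psi)$ whenever $L\to\infty$ with $AL\leq c\log n$.
\item If $c>c_*$, there are sequences $n_i,L_i\to\infty$ with $AL_i=c\log n_i+O(1)$ and $\V_{n_i}(L_i)\to\infty$.
\item We always have $1\leq c_*<\infty$. For the trivial twist, $c_*\leq 2g-2$, and the infimum of $c_*$ over the surfaces of any given genus is $1$.
\end{enumerate}
\end{thm}

Thus Naud's theorem holds on every surface for $AL\leq(1-\eps)\log n$, and the constant $1$ is optimal. On no surface does it extend to the whole mesoscopic range $1\ll L\ll n$. The reason is that $h_L$ can be exponentially large on $[0,\frac14)$.

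To see the bulk on finer scales, we fix a real function $\omega\in C_c^\infty((\frac14,\infty))$ equal to $1$ near $\frac14+\alpha^2$, and consider
$$N^\omega_n(L)=\sum_j(\omega h_L)(\lambda_{j,n}).$$
No support condition on $\widehat\psi$ is needed here. If $\psi$ itself has compact support and $L$ is large, this is simply the sum of $h_L$ over the eigenvalues above $\frac14$.

\begin{thm}\label{main2}
Let $\mathcal G$ be a centered Gaussian variable of variance $\Sigma^2_\rho(\psi)$. For every integer $p\geq2$ and every $\eps>0$ we have, uniformly in $n,L\geq1$,
$$\E\left[\left(N^\omega_n(L)-\E N^\omega_n(L)\right)^p\right]=\E[\mathcal G^p]+O\left(\frac1{L^2}+\frac{L^{2p+3+\eps}}n\right).$$
In particular $\operatorname{Var}N^\omega_n(L)\to\Sigma^2_\rho(\psi)$ whenever $L\to\infty$ with $L\leq n^{1/7-\eps}$. The centered statistic converges in law to $\mathcal G$ whenever $L\to\infty$ with $L=n^{o(1)}$.
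\end{thm}

The proof also gives the following estimates.

\begin{thm}\label{main3}
Let $\eps>0$ and $p<\infty$. Uniformly for $\Lambda$ in a bounded subset of $[\frac14,\infty)$,
$$\Big\Vert\#\{j:\lambda_{j,n}\leq\Lambda\}-n(g-1)\dim\rho\int_{1/4}^\Lambda\tanh\big(\pi\sqrt{\lambda-1/4}\big)d\lambda\Big\Vert_{L^p}\ll n^{2/3+\eps}.$$
Moreover, with probability tending to $1$, there is no new eigenvalue below $\frac14-n^{-1/5+\eps}$.
\end{thm}

Let us compare these statements with earlier work.
\begin{itemize}
\item Maoz \cite{Maoz2} added a central limit theorem to \cite{Naud}, and Moy \cite{Moy} treated variable curvature. Both send $n$ to infinity first.
\item The closest work is that of Kim and Tao \cite{KT}. They prove a Weyl law with remainder $n^{1-a}$, for some $a>0$ depending on the genus. They also remark that the polynomial method allows $L$ to be a power of $n$ in the variance problem. Theorem \ref{main2} establishes this with an absolute exponent, and Theorem \ref{main1} shows that the statistic has to be modified for it to hold.
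\item The near optimal relative spectral gap is due to Magee, Puder and van Handel \cite{MPvH}. Hide, Macera and Thomas \cite{HMT} obtained a rate $n^{-b}$, with $b>0$ depending on the genus.
\item We expect the variance law for $N_n^\omega(L)$ to hold whenever $L\to\infty$ with $L=o(n)$. We do not prove this. For random regular graphs, universality is known even at the microscopic scale \cite{HHW}. We also do not have a geometric formula for $c_*$.
\end{itemize}

Our approach is the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV,CGV}, which was adapted to surface groups in \cite{MPvH}. The approximation theorem of \cite{MPvH} handles words of length $q$ when $n\geq Cq^C$, with $C=C(g)$. The explicit exponents above come from a version valid for $n\geq q^{1+\eps}$, combined with an iteration which feeds the Weyl law back into the method.

In \S2 we recall the trace formula and choose a class of test functions. In \S3 we study fixed points of long words. In \S4 we compute the limit $n=\infty$ from the counting of closed geodesics, and expand around it. The three theorems are proved in \S5. Implied constants may depend on $X,\rho,\psi,\alpha$, on cut-off functions and on parameters such as $p$ and $\eps$. They do not depend on $n$, $L$ or $q$ unless we say so.

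\section{Twisted trace formula and test functions}

Let $\mathcal P_0$ be the set of primitive conjugacy classes of $\Gamma$ modulo inversion, and $\ell(\gamma)$ the length of the closed geodesic attached to $\gamma$. Let $F_n(\gamma)=\fix(\phi_n(\gamma))$ be the number of fixed points of $\phi_n(\gamma)$. For a real function $h$ on $[0,\infty)$, we denote by $\widehat h$ the Fourier transform of $r\mapsto h(\frac14+r^2)$, and we set
$$I(h)=(g-1)\dim\rho\int_{1/4}^\infty h(\lambda)\tanh\big(\pi\sqrt{\lambda-1/4}\big)d\lambda,\qquad Z_n(h)=\sum_jh(\lambda_{j,n})-nI(h).$$
The $\lambda_{j,n}$ form the spectrum of the Laplacian on $X$ twisted by a representation with character $F_n\Tr\rho$. Selberg's formula therefore reads as follows, see \cite{Hejhal} and \cite[\S2]{Naud}.

\begin{thm}\label{trace}
If $r\mapsto h(\frac14+r^2)$ is entire and is $O(|r|^{-4})$ in every horizontal strip, then
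$$Z_n(h)=\sum_{\gamma\in\mathcal P_0}\sum_{k\geq1}a_{\gamma,k}(h)F_n(\gamma^k),\qquad a_{\gamma,k}(h)=\Re\Tr\rho(\gamma^k)\,\frac{\ell(\gamma)\,\widehat h(k\ell(\gamma))}{\sinh(k\ell(\gamma)/2)}.$$
\end{thm}

As in \cite{HMT,KT}, we apply this formula to polynomials in one fixed function. The function $\varphi(r)=((r-\sin r)/r^3)^3$ is even, entire of exponential type $3$, and positive on $\R\cup i\R$. Let
$$f(\lambda)=c_0\int_\lambda^\infty\varphi\big(\sqrt{t-1/4}\big)dt,$$
with $c_0$ chosen so that $f(0)=1$. Then $f$ is a decreasing diffeomorphism from $[0,\infty)$ onto $(0,1]$. All its derivatives are bounded, and
$$f\asymp(1+\lambda)^{-2},\qquad -f'\asymp(1+\lambda)^{-3}.$$
Furthermore $f(\frac14+r^2)=2c_0\int_r^\infty t\varphi(t)dt$ is entire of type $3$ and is $O(|r|^{-4})$ in horizontal strips.

We call $h$ {\it admissible} if $h=f^2\,u(f)$ for a real function $u\in C^\infty([0,1])$, and we then write $\Vert h\Vert_m=\Vert u\Vert_{C^m}$. In this notation
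\begin{equation}\label{measures}
Z_n(h)=n\int_{[0,1]} u\,d(\mu_n-\mu),
\end{equation}
where $\mu_n$ gives mass $f(\lambda_{j,n})^2/n$ to each point $f(\lambda_{j,n})$, and $\int u\,d\mu=I(h)$. The measure $\mu$ has a bounded density, because $f^2/|f'|$ is bounded.

\begin{lem}\label{test}
\begin{enumerate}
\item Real Schwartz functions on $[0,\infty)$ are admissible. For admissible $h$ we have $|Z_n(h)|\ll n\Vert h\Vert_0$.
\item If $u$ is a polynomial of degree at most $q$, with $q\geq1$, then $Z_n(h)=\sum_\gamma a_\gamma F_n(\gamma)$. Here $\gamma$ runs over non-trivial elements of word length $O(q)$, the $a_\gamma$ are real and independent of $n$, and $\sum|a_\gamma|\leq e^{O(q)}\Vert h\Vert_0$.
\item Let $\widehat\psi$ be supported in $[-A,A]$, and let $s\geq0$. Let $\vartheta$ be a fixed smooth function on $[0,\infty)$ which is constant near infinity and vanishes for $\lambda<\frac14-s^2$. Then $\Vert\vartheta h_L\Vert_m\ll_m L^{2m}e^{AsL}$.
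\end{enumerate}
\end{lem}

\noindent{\it Proof.} Multiplication by $f^{-2}$ and the operator $(f')^{-1}\partial_\lambda$ act continuously on the Schwartz class. So if $h$ is Schwartz, then $u$ is smooth on $(0,1]$ and all its derivatives tend to $0$ at $0$.

In the situation of (2), the Paley--Wiener theorem shows that $\widehat h$ is supported in $|t|\leq3(q+2)$, and $|\widehat h|\ll\Vert h\Vert_0$. There are $e^{O(q)}$ conjugacy classes of length $O(q)$. By cocompactness each has a representative of word length $O(q)$. This proves (2). Taking $u=1$ and using $F_n\leq n$, we see that the mass of $\mu_n$ is bounded. This completes the proof of (1).

For (3), we have
\begin{equation}\label{hat}
\widehat h_L(t)=\frac2L\cos(\alpha t)\,\widehat\psi(t/L),\qquad h_L(\lambda)=\int_\R\widehat h_L(t)\cos(rt)\,dt.
\end{equation}
The bound $|\partial_\lambda^m\cos(rt)|\ll_m|t|^{2m}e^{|t\Im r|}$ gives the claim on bounded ranges of $\lambda$. On the range $r\geq\alpha+1$, the Schwartz seminorms of $h_L$ are bounded uniformly in $L$. $\square$

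\section{Character statistics for long words}

For fixed elements of $\Gamma$, the large $n$ limit is known from the work of Magee--Puder \cite{MP}, Puder--Zimhoni \cite{PZ} and Maoz. We use it in the form of \cite[Corollary 1.10]{Maoz1}.

\begin{propo}\label{poisson}
Let $\xi_{\gamma,d}$, for $\gamma\in\mathcal P_0$ and $d\geq1$, be independent Poisson variables with mean $1/d$. Put $F_\infty(\gamma^k)=\sum_{d|k}d\,\xi_{\gamma,d}$. As $n\to\infty$, every joint moment of the variables $F_n(\gamma^k)$ converges to the corresponding moment of the $F_\infty(\gamma^k)$.
\end{propo}

We need to let the words grow with $n$. Write $\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid R\rangle$ with $R=[a_1,b_1]\cdots[a_g,b_g]$. Let $\E^0$ denote expectation when the generators are sent to independent uniform permutations $\sigma_1,\dots,\sigma_{2g}$. For a partition $\nu$ of $n$, let $\chi_\nu$ and $d_\nu$ be the character and the dimension of the associated representation of $\mathcal S_n$. Since $\sum_\nu d_\nu\chi_\nu$ is the regular character and $\E^0\chi_\nu(R)=d_\nu^{1-2g}$, we have for every function $\Phi$ of the generators
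\begin{equation}\label{frob}
\E[\Phi]=\frac1{\zeta_n}\sum_\nu d_\nu\,\E^0[\Phi\,\chi_\nu(R)],\qquad\zeta_n=\sum_\nu d_\nu^{2-2g}=\frac{|{\rm Hom}(\Gamma,\mathcal S_n)|}{(n!)^{2g-1}}.
\end{equation}
Following \cite{MP,MPvH}, we will truncate this sum.

\subsection{Representations of large dimension}

\begin{lem}\label{coset}
Let $G$ be a finite group, and $\chi$ an irreducible character of degree $d$. Let $\sigma_1,\dots,\sigma_{2g}$ be independent, with $\sigma_i$ uniform on a left coset of a subgroup $H_i$. Then
$$\big|\E\,\chi([\sigma_1,\sigma_2]\cdots[\sigma_{2g-1},\sigma_{2g}])\big|\leq d^{1-2g}\prod_i[G:H_i]^2.$$
\end{lem}

\noindent{\it Proof.} We identify group elements with their unitary matrices. Suppose that the restriction to a subgroup $H$ contains the irreducible representation $\tau$, of dimension $d_\tau$, with multiplicity $c_\tau$. Frobenius reciprocity gives $c_\tau d\leq[G:H]d_\tau$. The commutant of $H$ has a Hilbert--Schmidt orthonormal basis $(E_j)$ containing, for each $\tau$, exactly $c_\tau^2$ elements of operator norm $d_\tau^{-1/2}$. Hence
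$$\sum_j\Vert E_j\Vert^2=\sum_\tau\frac{c_\tau^2}{d_\tau}\leq\frac{[G:H]^2}{d^2}\sum_\tau c_\tau d_\tau=\frac{[G:H]^2}d.$$
Averaging by conjugation over $x\in H$ is the orthogonal projection onto the commutant. In coordinates, this says that $\E[x_{ab}(x^{-1})_{ce}]=\sum_j(E_j)_{ae}(E_j^*)_{cb}$. So for any matrix $Y$,
$$\E[xYx^{-1}]=\sum_jE_j\Tr(E_j^*Y),\qquad\E[\Tr(Yx)\,x^{-1}]=\sum_jE_j^*YE_j.$$
Write $\sigma_1=ux$ and $\sigma_2=vy$, with $x$ uniform in $H_1$ and $y$ uniform in $H_2$. Let $(E_j)$ and $(E'_i)$ be the two bases. Using the first identity for $x$ and then the second for $y$, we get
$$\E\big[\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}\big]=\sum_{i,j}uE_ju^{-1}(E_i')^*E_j^*vE'_iv^{-1}.$$
This matrix has norm at most $[G:H_1]^2[G:H_2]^2d^{-2}$. The $g$ commutators are independent, and a trace is at most $d$ times the norm. $\square$

\medskip
Estimates like the next one are standard, see \cite{LS,MNP}. We include a proof because we need $J$ to be almost as large as $n$. As usual $\nu'$ is the conjugate partition.

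\begin{lem}\label{tail}
For integers $1\leq J\leq n/8$ we have, with an absolute constant,
$$\sum_{\nu:\ \nu_1,\nu_1'\leq n-J}d_\nu^{-2}\ll(2J/n)^{2J}+2^{-n/5}.$$
\end{lem}

\noindent{\it Proof.} Let $k\leq n/8$. There are at most $2^k$ partitions with $\nu_1=n-k$. To build a standard tableau of such a shape, we may start the first row with $1,\dots,k$ and put any $k$ of the other numbers in the lower rows. So $d_\nu\geq\binom{n-k}k\geq(7n/8k)^k$. These partitions and their conjugates thus contribute at most $2(2k/n)^{2k}$. In the range $k\leq n/8$, consecutive terms of this sequence have ratio at most $(e/4)^2<\frac12$.

There remain the partitions with $\nu_1,\nu_1'<7n/8$. A box $(i,j)$ with $i,j\geq2$ satisfies $ij\leq n$, hence $i+j\leq n/2+2$. The diagram therefore has at most $7n/8$ non-empty antidiagonals. Filling them one after another, each in any order, gives a standard tableau. Since $m!\geq2^{m-1}$, we get $d_\nu\geq2^{n/8}$. Finally, $n$ has at most $e^{3\sqrt n}$ partitions. $\square$

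\subsection{Polynomial approximation}

We recall two classical facts. First, let $\tau$ be a partition of $k$, and let $\nu=(n-k,\tau)$ with $n\geq2k$. Then $\chi_\nu(\sigma)$ is a linear combination, with coefficients independent of $n$, of products $\prod_i\fix(\sigma^{m_i})$ with $\sum m_i\leq k$ \cite[I.7, Example 14]{Mac}. In particular $d_\nu$ is a polynomial in $n$. Together with Lemma \ref{tail}, this shows that $\zeta_n$ has an asymptotic expansion in powers of $1/n$, with constant term $2$.

Second, let $w_1,\dots,w_p$ be non-empty words of total length at most $Q$, and draw each as a cycle. Then $\prod\fix(w_i)$ counts the labellings of the vertices by $\{1,\dots,n\}$ which are compatible with the permutations. Sort the labellings according to which labels coincide, as in \cite{Nica,CGTV}. For $n\geq Q$, this expresses $\E^0\prod\fix(w_i)$ as a fixed finite sum of terms
\begin{equation}\label{nica}
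\frac{(n)_v}{(n)_{e_1}\cdots(n)_{e_{2g}}},\qquad v,e_i\leq Q,\qquad (n)_v=n(n-1)\cdots(n-v+1).
\end{equation}

\begin{propo}\label{approx}
Let $0<\eps\leq1$. For every large integer $q$ there is an integer $Q=O(q)$ with the following property. Put
$$D(n)=\frac{\zeta_n}2\prod_{j<Q}\Big(1-\frac jn\Big)^{2g}.$$
If $\gamma_1,\dots,\gamma_p$ are non-trivial and have total word length at most $q$, there is a real polynomial $P$ of degree $O(q)$ such that
$$\Big|D(n)\,n^{-p}\,\E\prod_iF_n(\gamma_i)-P(1/n)\Big|\leq n^{-q}\qquad\text{for all }n\geq q^{1+\eps}.$$
The constants depend only on $g$ and $\eps$.
\end{propo}

\noindent{\it Proof.} Choose shortest words $w_i$ for the $\gamma_i$, and let $\Phi=\prod\fix(w_i)$. This is a sum of at most $n^q$ indicator functions, one for each labelling. Each of the corresponding events prescribes at most $q$ values of the permutations in total. It is therefore either empty or a product of left cosets of subgroups $H_i$ with $\prod[\mathcal S_n:H_i]\leq n^q$. In the latter case its probability is $\prod[\mathcal S_n:H_i]^{-1}$. Lemma \ref{coset} gives
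$$\big|d_\nu\E^0[\Phi\chi_\nu(R)]\big|\leq n^{2q}d_\nu^{2-2g}\leq n^{2q}d_\nu^{-2}.$$
Take $J=\lceil6/\eps\rceil q$ and $Q=q+4gJ$. For large $q$ and $n\geq q^{1+\eps}$, we have $n\geq8Q$, $2J/n\leq n^{-\eps/3}$ and $2^{-n/5}\leq n^{-4q}$. By Lemma \ref{tail}, the partitions with $\nu_1,\nu_1'\leq n-J$ then contribute $O(n^{-2q})$ to the sum in \eqref{frob}.

The other partitions form two disjoint families exchanged by conjugation. They contribute equally, because $R$ is sent to an even permutation. Hence, up to an error at most $n^{-q}$,
$$D(n)n^{-p}\E[\Phi]\quad\text{equals}\quad n^{-2gQ-p}\,(n)_Q^{2g}\sum_{\nu_1>n-J}d_\nu\E^0[\Phi\chi_\nu(R)].$$
By the two facts above, each expectation on the right is a fixed combination of terms \eqref{nica}. So the right side is $n^{-2gQ-p}$ times a polynomial in $n$. It stays bounded as $n\to\infty$, because $0\leq\Phi\leq n^p$. It is therefore a polynomial in $1/n$ of degree at most $2gQ+p=O(q)$. $\square$

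\subsection{Expansion of moments}

We use two inequalities for a real polynomial $P$ of degree at most $d$. The first is Markov's inequality $\sup_{[0,x_0]}|P'|\leq2d^2x_0^{-1}\sup_{[0,x_0]}|P|$. The second is \cite[Proposition 3.1]{CGV}, which rests on a theorem of Rakhmanov: there is an absolute constant $C$ such that
\begin{equation}\label{interp}
\sup_{[0,x_0]}|P|\leq C\sup_{n\in\mathbb N,\ 1/n\leq2x_0}|P(1/n)|\qquad\text{if }0<x_0\leq\frac1{Cd}.
\end{equation}

\begin{propo}\label{markov}
Fix integers $p\geq1$ and $K\geq0$, and numbers $C_0\geq1$, $0<\eps\leq1$, $0\leq\theta\leq1$. Let $Y_n=\sum a_\gamma F_n(\gamma)$, where $\gamma$ runs over non-trivial elements of word length at most $C_0q$, and the $a_\gamma$ are real with $\sum|a_\gamma|\leq e^{C_0q}$. Assume that $\Vert Y_n\Vert_{L^p}\leq C_0n^{1-\theta}$ for all $n$. Put $M=q^{3+\eps}$. Then for all $n\geq1$,
$$\E[Y_n^p]=\sum_{k<K}\frac{e_k}{n^k}+O\Big(M^{p(1-\theta)}\Big(\frac Mn\Big)^K\Big),\qquad\text{with }\ |e_k|\ll M^{p(1-\theta)+k}.$$
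\end{propo}

\noindent{\it Proof.} We may assume that $q$ is a large integer. Expand $Y_n^p$, and apply Proposition \ref{approx} with $\lceil pC_0q\rceil$ and $\eps/2$ in place of $q$ and $\eps$. We obtain a polynomial $P$ of degree $O(q)$ such that
\begin{equation}\label{PD}
\big|D(n)n^{-p}\E[Y_n^p]-P(1/n)\big|\leq n^{-p-K-1}\qquad\text{for }\frac1n\leq2x_0:=q^{-1-\eps}.
\end{equation}
At these points $|P(1/n)|\ll n^{-p\theta}$. Also, $\E[Y_n^p]$ converges by Proposition \ref{poisson}, so $P(x)$ is divisible by $x^p$.

To exploit the decay of $P$ near $0$, we introduce the polynomial $w$ of degree $q-1$ defined by
$$w(2x_0\sin^2t)=\Big(\frac{\sin qt}{q\sin t}\Big)^2.$$
Since $M=q^2/(2x_0)$, we have $0\leq w(x)\leq\min(1,1/(Mx))$ on $[0,2x_0]$, and $w\geq4/\pi^2$ on $[0,1/M]$. Thus $|Pw^p|\ll M^{-p\theta}$ at all the points $1/n\leq2x_0$. By \eqref{interp}, the same bound holds on $[0,x_0]$.

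In Markov's inequality each derivative now costs a factor $O(M)$. By Taylor's formula with integral remainder, the polynomial $G(x)=x^{-p}P(x)w(x)^p$ satisfies
$$|G^{(j)}|\leq\sup_{[0,x_0]}|(Pw^p)^{(j+p)}|\ll_j M^{p(1-\theta)+j}\qquad\text{on }[0,x_0].$$
On $[0,1/M]$, the functions $w(x)$ and $\prod_{i<Q}(1-ix)^{2g}$ are bounded below, and their $j$-th derivatives are $O_j(M^j)$. For $n\geq M$, formula \eqref{PD} gives
$$\E[Y_n^p]=\frac{G(1/n)}{w(1/n)^pD(n)}+O(n^{-K-1}).$$
Taylor's formula and the expansion of $\zeta_n$ now give the coefficients $e_k$, and the claim for $n\geq M$. For $n<M$, both $\E[Y_n^p]$ and each $e_kn^{-k}$ are bounded by the stated error term. $\square$

\section{Closed geodesics and the large $n$ expansion}

\subsection{The limiting variable}

Let $h=f^2u(f)$ with $u$ a polynomial. By Theorem \ref{trace} and Proposition \ref{poisson}, the moments of $Z_n(h)$ converge to those of $Z_\infty(h)=\sum a_{\gamma,k}(h)F_\infty(\gamma^k)$. Since $F_1\equiv1$, we can write
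\begin{equation}\label{limit}
Z_\infty(h)=Z_1(h)+\mathcal M(h)+W(h),
\end{equation}
where
$$\mathcal M(h)=\sum_{\gamma,\ k\geq2}a_{\gamma,k}(h)\big(\E F_\infty(\gamma^k)-1\big),\qquad W(h)=\sum_{\gamma,d}b_{\gamma,d}\Big(\xi_{\gamma,d}-\frac1d\Big),$$
and $b_{\gamma,d}=d\sum_{j\geq1}a_{\gamma,jd}(h)$. For $p\geq2$, the $p$-th cumulant of $W(h)$ is $\sum_{\gamma,d}b_{\gamma,d}^p/d$.

Put $[h]=\sup_t(1+|t|)^2|\widehat h(t)|$. Then $|a_{\gamma,k}(h)|\ll[h]\,\ell(\gamma)^{-1}e^{-k\ell(\gamma)/2}$, and $\sum_\gamma\ell(\gamma)^{-1}e^{-\ell(\gamma)}$ converges by the prime geodesic theorem. So $\mathcal M(h)$ and $W(h)$ are defined as soon as $[h]$ is finite, and
\begin{equation}\label{Wbound}
|\mathcal M(h)|+\Vert W(h)\Vert_{L^p}\ll_p[h].
\end{equation}
Both depend only on the restriction of $h$ to $[\frac14,\infty)$. For admissible $h$, two integrations by parts give $[h]\ll\Vert h\Vert_2$. We take \eqref{limit} as the definition of $Z_\infty(h)$ for all admissible $h$.

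\begin{propo}\label{gauss}
For every integer $p\geq2$, we have $\E[W(h_L)^p]=\E[\mathcal G^p]+O(L^{-2})$.
\end{propo}

\noindent{\it Proof.} This is essentially the computation of \cite{Naud,Maoz2}. The formula for $\widehat h_L$ in \eqref{hat} holds for any even Schwartz function $\psi$. Writing $\ell=\ell(\gamma)$, it gives
$$|b_{\gamma,d}|\ll L^{-1}d\,\ell e^{-d\ell/2},\qquad b_{\gamma,1}=a_{\gamma,1}+O(L^{-1}\ell e^{-\ell}).$$
So the cumulants of order $p\geq3$ are $O(L^{-p})$, and the variance is $\sum_\gamma a_{\gamma,1}^2+O(L^{-2})$.

If a finite dimensional unitary representation contains the trivial one $m$ times, then the sum of its character over the oriented primitive geodesics of length at most $x$ is $m\operatorname{Li}(e^x)+O(e^{\beta x})$, for some $\beta<1$ \cite[\S4]{Naud}. Now $(2\Re\Tr\rho)^2$ is the character of $(\rho\oplus\overline\rho)^{\otimes2}$, for which $m=m_\rho$. Hence
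$$\sum_{\gamma\in\mathcal P_0,\ \ell(\gamma)\leq x}(2\Re\Tr\rho(\gamma))^2=\frac{m_\rho}2\operatorname{Li}(e^x)+O(e^{\beta x}).$$
Summation by parts yields
$$\sum_\gamma a_{\gamma,1}^2=\frac{m_\rho}{L^2}\int_0^\infty t\,\widehat\psi(t/L)^2(1+\cos2\alpha t)\,dt+O(L^{-2}).$$
The part of the integral containing $\cos2\alpha t$ is $O(1)$, by two integrations by parts. The other part contributes exactly $\Sigma^2_\rho(\psi)$. $\square$

\subsection{Smooth test functions}

We pass from polynomials to smooth functions by Chebyshev expansion, as in \cite{CGTV}. Let $H_k=f^2\,\mathrm T_k(2f-1)$, where $\mathrm T_k$ is the $k$-th Chebyshev polynomial. Every admissible $h$ has an expansion
\begin{equation}\label{cheb}
h=\sum_{k\geq0}u_kH_k,\qquad|u_k|\ll_m\Vert h\Vert_m(1+k)^{-m},
\end{equation}
which converges in all the norms $\Vert\cdot\Vert_m$. By Lemma \ref{test}, Proposition \ref{markov} applies to $Z_n(H_k)$ with $\theta=0$, $\eps=1$ and $q=k+1$. Taking $K=0$ and $p$ even, we get
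\begin{equation}\label{crude}
\Vert Z_n(H_k)\Vert_{L^p}\ll_p(1+k)^4,\qquad\text{hence}\qquad\Vert Z_n(h)\Vert_{L^p}\ll_p\Vert h\Vert_6,
\end{equation}
uniformly in $1\leq n\leq\infty$.

\begin{propo}\label{smooth}
There are linear forms $E_k$ and symmetric bilinear forms $B_k$ on admissible functions with the following property. For every $K\geq1$ there is an $m$ such that
\begin{align*}
\E Z_n(h)&=\sum_{k<K}E_k(h)n^{-k}+O(\Vert h\Vert_mn^{-K}),\\
\operatorname{Var}Z_n(h)&=\sum_{k<K}B_k(h,h)n^{-k}+O(\Vert h\Vert_m^2n^{-K}),
\end{align*}
and $|B_k(h,\tilde h)|\ll\Vert h\Vert_m\Vert\tilde h\Vert_m$ for $k<K$. Moreover $E_0(h)=Z_1(h)+\mathcal M(h)$ and $B_0(h,h)=\operatorname{Var}W(h)$.
\end{propo}

\noindent{\it Proof.} Apply Proposition \ref{markov} with $\theta=0$ to $Z_n(H_i)$ for $p=1$, and to $Z_n(H_i\pm H_j)$ for $p=2$. This gives expansions of $\E Z_n(H_i)$ and $\operatorname{Cov}(Z_n(H_i),Z_n(H_j))$. Their coefficients, and the constants in their remainders, are bounded by a power of $2+i+j$ depending only on $K$. We sum them using \eqref{cheb}. The leading terms are identified by \eqref{limit}. $\square$

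\medskip
If an admissible function $h$ vanishes on $[\frac14,\infty)$, then $I(h)$, $\mathcal M(h)$ and $W(h)$ vanish. In that case
$$T_n(h):=Z_n(h)-Z_1(h)$$
is the sum of $h$ over the new eigenvalues. By \eqref{crude}, $T_n(h)$ is bounded in every $L^p$ uniformly in $n$. By Proposition \ref{smooth}, its mean is $O(1/n)$. Choosing $h\geq0$ with $h\geq1$ on $[0,\frac14-s^2]$, we obtain
\begin{equation}\label{onen}
p_n(s)=O_s(1/n)\qquad\text{for every }s>0.
\end{equation}

\section{Proof of the main theorems}

\subsection{A self-improving Weyl law}

Put $\delta_n(t)=(\mu_n-\mu)([t,1])$. For $0\leq\theta\leq1$, consider the statement
$$(\mathcal H_\theta):\qquad\sup_{0\leq t\leq1}\Vert\delta_n(t)\Vert_{L^p}\ll_pn^{-\theta}\quad\text{for every }p<\infty.$$
The statement $(\mathcal H_0)$ is true, because $\mu_n$ has bounded mass. We say that $h=f^2u(f)$ {\it has scale} $L$ if $\Vert h\Vert_m\ll_mL^m$ for all $m\geq0$ and $\int_0^1|u'|\ll1$. We write $O(L^{-\infty})$ for a quantity which is $O_a(L^{-a})$ for every $a$.

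\begin{lem}\label{scale}
Assume $(\mathcal H_\theta)$, and let $h$ have scale $L$. For every integer $p\geq1$ and every $\eps>0$ we have, uniformly in $1\leq n\leq\infty$,
\begin{align*}
\Vert Z_n(h)\Vert_{L^p}&\ll L^{3(1-\theta)+\eps},\\
\E[Z_n(h)^p]&=\E[Z_\infty(h)^p]+O\big(L^{3p(1-\theta)+3+\eps}/n\big)+O(L^{-\infty}).
\end{align*}
\end{lem}

\noindent{\it Proof.} Let $\eps'>0$ be small and $q=\lceil L^{1+\eps'}\rceil$. Let $\tilde h=f^2v(f)$ be the sum of the terms $k\leq q$ in \eqref{cheb}. Since $|u_k|\ll_m(L/k)^m$, both $\Vert h-\tilde h\Vert_1$ and, by \eqref{crude}, $\Vert Z_n(h-\tilde h)\Vert_{L^p}$ are $O(L^{-\infty})$. In particular $\sup|v|+\int|v'|\ll1$. By \eqref{measures},
$$Z_n(\tilde h)=n\,v(0)\delta_n(0)+n\int_0^1v'(t)\delta_n(t)\,dt,$$
so $(\mathcal H_\theta)$ gives $\Vert Z_n(\tilde h)\Vert_{L^p}\ll n^{1-\theta}$. We can thus apply Proposition \ref{markov} to $Z_n(\tilde h)$ with this value of $\theta$, and with $\eps'$ in place of $\eps$. The case $K=0$ with $p$ even gives the first claim for $\tilde h$, and the case $K=1$ gives the second. H\"older's inequality transfers both to $h$. $\square$

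\medskip
\noindent{\it Proof of Theorem \ref{main3}.} Assume $(\mathcal H_\theta)$. Given $t$, choose smooth monotone steps $u^-\leq\mathbf 1_{[t,1]}\leq u^+$ which differ only on an interval of length $2/L$. We may arrange that $f^2u^\pm(f)$ have scale $L$, uniformly in $t$. As $\mu$ has bounded density, Lemma \ref{scale} gives
$$\Vert\delta_n(t)\Vert_{L^p}\ll L^{-1}+n^{-1}L^{3(1-\theta)+\eps}.$$
Taking $L=n^{1/(4-3\theta)}$, we obtain $(\mathcal H_{\theta'})$ for all $\theta'<1/(4-3\theta)$. Now
$$\frac1{4-3\theta}-\theta=\frac{(1-3\theta)(1-\theta)}{4-3\theta}$$
is positive for $\theta<\frac13$. So the supremum of the valid exponents is at least $\frac13$, that is,
\begin{equation}\label{third}
(\mathcal H_\theta)\text{ holds for every }\theta<\tfrac13.
\end{equation}
With $t=f(\Lambda)$, the remainder in the Weyl law is
$$n\int_{[t,1]}y^{-2}d(\mu_n-\mu)(y)=nt^{-2}\delta_n(t)-2n\int_t^1y^{-3}\delta_n(y)\,dy.$$
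This proves the first claim.

For the second, let $u$ be a smooth monotone step such that $h=f^2u(f)$ vanishes on $[\frac14,\infty)$, equals $f^2$ on $[0,\frac14-\frac1L]$, and has scale $L$. Then $Z_\infty(h)=Z_1(h)$. Lemma \ref{scale} with $p=1$ and \eqref{third} give $\E T_n(h)\ll L^{5+\eps}/n+L^{-1}$. We conclude by taking $L=n^{1/5-\eps}$ and using Markov's inequality for $T_n(h)\geq0$. $\square$

\subsection{Polynomially small windows}

We prove Theorem \ref{main2}. On the support of $\omega$, the variables $r>0$ and $f(\lambda)$ are related by a fixed diffeomorphism. So $h=\omega h_L$ has scale $L$. By Lemma \ref{scale} and \eqref{third}, the $j$-th moments of $Z_n(h)$ and $Z_\infty(h)$ are $O(L^{2j+\eps})$, and they differ by $O(L^{2j+3+\eps}/n)+O(L^{-\infty})$.

The $p$-th central moment is a linear combination of products of moments whose orders add up to $p$. Also $N_n^\omega(L)-Z_n(h)$ is deterministic. After renaming $\eps$, we get
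$$\E\left[(N^\omega_n(L)-\E N^\omega_n(L))^p\right]=\E[W(h)^p]+O(L^{2p+3+\eps}/n)+O(L^{-\infty}).$$
Finally $1-\omega$ vanishes near $r=\pm\alpha$, so $[h_L-h]=O(L^{-\infty})$. The theorem follows from \eqref{Wbound} and Proposition \ref{gauss}. $\square$

\subsection{Below the threshold}

From now on $\widehat\psi$ has compact support. We say that a point $\lambda=\frac14-s^2$, with $0<s\leq\frac12$, has {\it depth} $s$.

We prove part (1) of Theorem \ref{main1}. Choose $c<c'<c_*$, and $0<s_0<\frac14$ with $4cs_0<1$. Let $0\leq\vartheta\leq1$ be smooth, equal to $1$ for $\lambda\leq\frac14-4s_0^2$ and to $0$ for $\lambda\geq\frac14-s_0^2$. Up to a deterministic term,
$$N_n(L)=Z_n((1-\vartheta)h_L)+T_n(\vartheta h_L).$$
By Proposition \ref{smooth}, Lemma \ref{test}(3) and Proposition \ref{gauss}, the first term has variance
$$\operatorname{Var}W(h_L)+O\big(L^{4m}e^{4As_0L}/n\big)=\Sigma^2_\rho(\psi)+o(1).$$

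It remains to show that the second term tends to $0$ in $L^2$. Let $\mathcal N$ be the number of new eigenvalues of depth greater than $s_0$. It is at most $T_n(h)$ for a fixed $h$, so it is bounded in every $L^p$. When $\mathcal N>0$, let $\mathbf s$ be the largest depth of a new eigenvalue. By \eqref{hat},
$$|T_n(\vartheta h_L)|\ll\mathcal Ne^{A\mathbf sL}\leq\mathcal Nn^{c\mathbf s}.$$
Choose $\kappa>1$ and $\eps>0$ with $c\kappa<(1-\eps)c'$. By H\"older's inequality, the event $s<\mathbf s\leq\kappa s$ contributes to $\E[T_n(\vartheta h_L)^2]$ at most
$$O\big(n^{2c\kappa s}p_n(s)^{1-\eps}\big)=O_s\big(n^{2s(c\kappa-(1-\eps)c')}\big)=o(1).$$
Finitely many such events, with $s=\kappa^js_0$, cover the event $\mathcal N>0$. $\square$

\subsection{Above the threshold}

The function $h_L$ changes sign on $[0,\frac14)$, so the contributions of several small eigenvalues might cancel. The next lemma shows that they cannot do so for all $L$.

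\begin{lem}\label{growth}
Let $s_1,\dots,s_J\in(0,\frac12]$ and $v_1,\dots,v_J\geq0$, with $v_1>0$. Put $S(L)=\sum_jv_jh_L(\frac14-s_j^2)$. Then for $0<\beta<s_1$,
$$\int_1^\infty e^{-A\beta L}|S(L)|\,dL=\infty.$$
\end{lem}

\noindent{\it Proof.} The formula $h_L(\frac14-s^2)=\sum_\pm\int\widehat\psi(t)e^{Lt(s\pm i\alpha)}dt$ makes sense for all $L\geq0$. For $\Re z>A/2$ it gives
$$\int_0^\infty e^{-zL}S(L)\,dL=\sum_jv_j\sum_\pm\int_{-A}^A\frac{\widehat\psi(t)\,dt}{z-t(s_j\pm i\alpha)}.$$
If the lemma failed, the left side would be holomorphic on $\Re z>A\beta$. The right side is holomorphic off finitely many segments through $0$, whose complement in this half-plane is connected. The two sides would therefore agree on that complement.

Since $\alpha>0$, different pairs $(s_j,\pm)$ give different directions. Choose $t>A\beta/s_1$ with $\widehat\psi(t)\neq0$. By the Sokhotski--Plemelj formula, the right side has a jump at $z=t(s_1+i\alpha)$, equal to a non-zero multiple of $\widehat\psi(t)\sum_{s_j=s_1}v_j$. This is a contradiction. $\square$

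\medskip
We now prove part (2) of Theorem \ref{main1}. Fix $c>0$ and an integer $K>c$, and put $n_L=\lceil e^{AL/c}\rceil$. It is enough to show that the assumption
\begin{equation}\label{bounded}
\sup_{L\geq1}\ \max_{1\leq j\leq K}\V_{jn_L}(L)<\infty
\end{equation}
implies $c\leq c_*$. We use the fact that outliers occur with probabilities which are integer powers of $1/n$. This phenomenon is familiar for random regular graphs \cite{Friedman,CGTV}.

\medskip
\noindent{\it Step 1: bounds on the coefficients.} Apply Proposition \ref{smooth} to $h_L$. By Lemma \ref{test}(3), the remainder is $O(L^{4m}e^{AL}n^{-K})$, which is bounded for $n\geq n_L$. So the sums $\sum_{k<K}B_k(h_L,h_L)(jn_L)^{-k}$ are bounded for $j=1,\dots,K$. Inverting a Vandermonde matrix, we get
\begin{equation}\label{Bk}
|B_k(h_L,h_L)|\ll e^{kAL/c},\qquad0\leq k<K.
\end{equation}
Define
$$\tau_k=\inf\{s>0\ :\ p_n(s)=O(n^{-k-1})\}\in[0,\tfrac12].$$
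We claim that $\tau_k\leq k/(2c)$ for all $k\geq0$. This suffices. Indeed, given $s>0$, choose $k$ with $k<2cs\leq k+1$. Then $s>\tau_k$, so $p_n(s)\ll n^{-k-1}\leq n^{-2cs}$.

The claim holds for $k=0$ by \eqref{onen}, and it is trivial for $k\geq K$. Suppose that it fails, and let $k$ be the first index at which it does. Put $\tau=\tau_k$ and $b=k/(2c)$. We can choose $a$, $\eta>0$, $\beta$ and $s_*$ such that
$$\tau_{k-1}<a<b,\qquad\tfrac12(b+\tau+2\eta)<\beta<s_*<\tau.$$

\medskip
\noindent{\it Step 2: events of probability $n^{-k}$.} Let $h$ be a fixed smooth function whose support consists of points of depth greater than $\tau_{k-1}$. Then $T_n(h)$ vanishes outside an event of probability $O(n^{-k})$, and it is bounded in every $L^p$. So its first two moments are $O(n^{-k+1/2})$. By Proposition \ref{smooth} they have expansions in integer powers of $1/n$. Hence
\begin{equation}\label{twomom}
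\E T_n(h)=O_h(n^{-k}),\qquad\E[T_n(h)^2]=O_h(n^{-k}).
\end{equation}
In particular, the expected number of new eigenvalues of depth at least $a$ is $O(n^{-k})$.

Now choose $s_*<s'<\tau$, and take $h\geq0$ supported at depths greater than $s_*$, with $h\geq1$ at depths at least $s'$. Then $\E T_n(h)\geq p_n(s')$, which is not $O(n^{-k-1})$. The expansion forces $\E T_n(h)\gg n^{-k}$ for all large $n$. By Cauchy--Schwarz and \eqref{twomom}, we get $p_n(s_*)\gg n^{-k}$. On the other hand $p_n(\tau+\eta)=O(n^{-k-1})$.

Let $\mathcal E_n$ be the event that at most $J$ new eigenvalues have depth at least $a$, and that the largest depth of a new eigenvalue lies in $[s_*,\tau+\eta]$. If $J$ is a large enough constant, these three estimates give
\begin{equation}\label{En}
\mathbb P(\mathcal E_n)\gg n^{-k}\qquad\text{for all large }n.
\end{equation}

\medskip
\noindent{\it Step 3: isolating these events in the variance.} Choose a smooth non-negative partition of unity $1=\vartheta_0+\vartheta_1+\vartheta_2$ on $[0,\infty)$ such that:
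\begin{itemize}
\item $\vartheta_0$ vanishes at depths at least $b$;
\item $\vartheta_1$ is supported at depths in $[a,\tau+2\eta]$, and equals $1$ at depths in $[b,\tau+\eta]$;
\item $\vartheta_2$ is supported at depths at least $\tau+\eta$ (it is zero if $\tau+\eta>\frac12$).
\end{itemize}
Put $h^i=\vartheta_ih_L$. For fixed $L$, the variable $T_n(h^2)$ vanishes outside an event of probability $O(n^{-k-1})$. By \eqref{crude} and H\"older's inequality, removing it changes the variance by $O_L(n^{-k-1/2})$. Therefore
$$B_k(h_L,h_L)=B_k(h^0+h^1,h^0+h^1).$$
Lemma \ref{test}(3) gives $\Vert h^0\Vert_m\ll L^{2m}e^{AbL}$ and $\Vert h^1\Vert_m\ll L^{2m}e^{A(\tau+2\eta)L}$. Combining these bounds with \eqref{Bk} and \eqref{twomom}, we obtain for every $L\geq1$
\begin{equation}\label{iso}
\lim_{n\to\infty}n^k\,\E[T_n(h^1)^2]=B_k(h^1,h^1)\ll e^{2AbL}+L^{4m}e^{A(b+\tau+2\eta)L}\ll e^{2A\beta L}.
\end{equation}

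\medskip
\noindent{\it Step 4: conclusion.} On $\mathcal E_n$, list in decreasing order the depths of the new eigenvalues which are at least $a$. Complete the list to length $J$ with copies of $a$, a depth at which $\vartheta_1$ vanishes. Conditionally on $\mathcal E_n$, this is a random vector in the compact set $[a,\frac12]^J$. Along a subsequence it converges in law to a vector $(s_1,\dots,s_J)$ with $s_*\leq s_1\leq\tau+\eta$.

Put $v_j=\vartheta_1(\frac14-s_j^2)$, so that $v_1=1$, and define $S(L)$ as in Lemma \ref{growth}. For each $L$ this is a continuous function of the vector. So \eqref{En} and \eqref{iso} give $\E[S(L)^2]\ll e^{2A\beta L}$ for all $L\geq1$. If $\beta<\beta'<s_*$, it follows that $\int_1^\infty e^{-A\beta'L}|S(L)|\,dL$ is almost surely finite. This contradicts Lemma \ref{growth}. $\square$

\subsection{The size of the critical constant}

It remains to prove part (3) of Theorem \ref{main1}. Since $p_n(s)=0$ for $s\geq\frac12$, the bound \eqref{onen} gives $c_*\geq1$. For the upper bounds, note that if $p_n(s)\gg_\eps n^{-\kappa-\eps}$ for all $\eps>0$ and all large $n$, then $c_*\leq\kappa/(2s)$.

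\medskip
\noindent{\it Finiteness.} Lubotzky and Shalom \cite{LuSh} proved that surface groups have property FD: every unitary representation of $\Gamma$ is weakly contained in the direct sum of those with finite image. We apply this to $\overline\rho$. Since $\rho\otimes\overline\rho$ has an invariant vector, there are finite dimensional representations $\pi$ with finite image such that $\rho\otimes\pi$ has a unit vector moved arbitrarily little by the generators. (If $\rho$ is a character, take a character of finite order close to $\overline\rho$.) The bottom of the spectrum of the Laplacian twisted by $\rho\otimes\pi$ is then arbitrarily small \cite{Sunada}.

So there is a finite cover $X'=\ker\pi\backslash\mathbb H$, of degree $d$ say, on which the $\rho$-twisted Laplacian has an eigenvalue below $\frac3{16}$. If two components of $X_n$ are copies of $X'$, this eigenvalue is new: take the eigenfunction with opposite signs on the two copies. By \eqref{frob}, this happens with probability at least
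$$\frac{|{\rm Hom}(\Gamma,\mathcal S_{n-2d})|}{|{\rm Hom}(\Gamma,\mathcal S_n)|}\gg n^{-2d(2g-1)}.$$
This bounds $p_n(\frac14)$ from below, and so $c_*<\infty$.

\medskip
\noindent{\it The trivial twist.} By Proposition \ref{poisson}, $F_n(a_1)$ is bounded in every $L^p$. H\"older's inequality then shows that
\begin{equation}\label{holder}
\mathbb P(Y>0)\gg_\eps(\E Y)^{1+\eps}\qquad\text{whenever }0\leq Y\leq F_n(a_1).
\end{equation}
First let $Y$ be the number of points fixed by all of $\phi_n(\Gamma)$. By \eqref{frob}, $\E Y\sim n^{2-2g}$. If $Y>0$ and $n\geq2$, the cover is disconnected and $0$ is a new eigenvalue. Letting $s$ tend to $\frac12$, we get $c_*\leq2g-2$.

Next let $Y$ be the number of common fixed points of $\phi_n(a_1)$ and $\phi_n(b_1)$. By \eqref{frob},
$$\E Y=\frac1{n\zeta_n}\sum_\nu d_\nu\,\E^0\big[\chi_\nu(R)\ \big|\ \sigma_1,\sigma_2\in\mathcal S_{n-1}\big].$$
The average of the commutators of a finite group acts on an irreducible representation of dimension $d$ as the scalar $d^{-2}$. Using this for $\mathcal S_{n-1}$ and for $\mathcal S_n$, we see that all the terms are positive. Keeping only the trivial representation gives $\E Y\gg1/n$. By \eqref{holder}, $\mathbb P(Y>0)\gg_\eps n^{-1-\eps}$.

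Now take $X$ of genus $g$ containing a one-holed torus $\mathcal T$ whose geodesic boundary has small length $\ell$. Choose the generators so that $\pi_1(\mathcal T)=\langle a_1,b_1\rangle$. If $Y>0$, then $\mathcal T$ lifts isometrically to $X_n$. Consider the function equal to $\min(1,{\rm dist}(\cdot,\partial\mathcal T))$ on this lift and to $0$ elsewhere. Its Dirichlet energy is $O(\ell)$, and its squared norm is $2\pi-O(\ell)$. Subtracting its average over the fibres of $X_n\to X$ projects it onto the span of the new eigenfunctions. This does not increase the energy, and it multiplies the squared norm by $1-1/n$.

There is thus a new eigenvalue of size $O(\ell)$ with probability $\gg_\eps n^{-1-\eps}$. Hence $c_*\leq1+O(\ell)$. Since $\ell$ can be arbitrarily small, Theorem \ref{main1} is proved. $\square$

\end{document}
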